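\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}\newcommand{\bn}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sect}[1]{\bigskip\bigskip\textbf{#1}\quad}
\newcommand{\head}[1]{\medskip\textbf{#1}\quad}
\begin{document}

\begin{center}
{\Large\bf The lattice discrepancy of smooth convex bodies\\[3pt]
without curvature assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\textbf{Abstract.} Let $\cB\subset\R^d$ be any smooth convex body whose caps of depth $s$ have area $O(s^\gamma)$. We show that the lattice discrepancy of $x\cB$ is $O(x^{d-1-\min(\gamma,1)+\ep})$ in mean square, and that this exponent is best possible. For bodies of finite type that are sufficiently flat somewhere, we obtain an asymptotic formula. It covers every real-analytic convex body in $\R^3$ with a point of curvature zero. As an application, the pointwise bound $O(x^{d-2+\ep})$ is proved for a large class of $\ell^p$-sums of two convex bodies, in every dimension $d\ge4$.}

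\sect{1. Introduction.} Let $\cB\subset\R^d$, $d\ge2$, be a compact convex body. We always assume that the origin is an interior point, and we call $\cB$ \emph{smooth} if $\partial\cB$ is of class $C^\infty$. Our subject is the lattice discrepancy
\[ P(x):=N(x)-\vol(\cB)x^d,\qquad N(x):=\#(x\cB\cap\Z^d). \]
For smooth bodies of positive Gaussian curvature, the classical conjecture is that $P(x)\ll x^{1/2+\ep}$ if $d=2$, and $P(x)\ll x^{d-2+\ep}$ if $d\ge3$. See G\"otze [7] for ellipsoids and Guo [9] for general bodies. In mean square these bounds are theorems, due to Nowak [17] for $d=2$, M\"uller [16] for $d\ge4$, and Iosevich, Sawyer \& Seeger [12] for $d=3$.

Zeros of the curvature can make $P(x)$ much larger. Their effect has been evaluated for particular kinds of bodies by Kr\"atzel [14], Peter [19], Guo \& Jiang [10], and others. Kr\"atzel \& Nowak [15] treated the bodies
\[ |u_1|^{m\ell}+(|u_2|^\ell+|u_3|^\ell)^m\le1, \tag{1.1} \]
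obtaining main terms from the flat points and a remainder with exponent $\frac{37}{25}$ or more. General pointwise bounds are given by Iosevich, Sawyer \& Seeger [13], whose result is sharp for certain very flat bodies, and by Greenblatt [8]. Averages over translations are studied in [1] for isolated flat points. For the mean square over dilations in $\R^3$, the closest result is that of Nowak [18], on bodies of rotation which are flat at the poles only. He pointed out that already a circle of curvature zero seems to be much harder.

We shall bound the mean square for all smooth convex bodies, whatever the zero set of the curvature may be. Let $h(\xi):=\max_{u\in\cB}\xi\cdot u$. For $\xi\ne0$ and $s>0$, let $A(\xi,s)$ be the $(d-1)$-dimensional volume of the orthogonal projection onto $\xi^\perp$ of the cap
\[ \{u\in\cB:\ \xi\cdot u\ge h(\xi)-s|\xi|\}. \]
We call $\gamma>0$ \emph{admissible} for $\cB$ if $A(\xi,s)\ll s^\gamma$ uniformly in $\xi$ and $s$.

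\head{Theorem 1.} \emph{If $\gamma$ is admissible for a smooth convex body $\cB\subset\R^d$, then for every $\ep>0$ and large $X$,}
\[ \Big(\frac1X\int_0^XP(x)^2\,dx\Big)^{1/2}\ll X^{d-1-\min(\gamma,1)+\ep}. \]

More can be said if $\cB$ is \emph{of finite type}, i.e., smooth and without tangent lines of infinite order of contact. All real-analytic convex bodies are of finite type. By a theorem of Schulz [21], recalled in section 2, $A(\xi,s)$ is then asymptotic to a positive multiple of some power $s^{\gamma(\xi)}$ as $s\to0$. Put $\gamma_0:=\min_\xi\gamma(\xi)$ and, for $k\in\Z^d\setminus\{0\}$,
\[ b(k):=\frac{2\,\Gamma(1+\gamma_0)}{(2\pi|k|)^{1+\gamma_0}}\ \lim_{s\to0}\frac{A(k,s)}{s^{\gamma_0}}. \]

\head{Theorem 2.} \emph{Let $\cB$ be of finite type with $\gamma_0<1$. Then}
\[ \lim_{K\to\infty}\ \limsup_{X\to\infty}\ \frac1X\int_X^{2X}\Big|\frac{P(x)}{x^{d-1-\gamma_0}}-\sum_{0<|k|\le K}b(k)\sin\Big(2\pi h(k)x-\frac{\pi\gamma_0}2\Big)\Big|^2dx=0. \]
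\emph{Consequently,}
\[ \int_0^XP(x)^2\,dx=(C+o(1))\,\frac{X^{2d-1-2\gamma_0}}{2d-1-2\gamma_0},\qquad C=\frac12\sum_{\tau>0}\Big(\sum_{h(k)=\tau}b(k)\Big)^2<\infty, \]
\emph{and $C>0$ if and only if $\gamma(k)=\gamma_0$ for some lattice vector $k\ne0$.}

The same analysis yields a pointwise result.

\head{Theorem 3.} \emph{For $i=1,2$, let $g_i$ be the distance function of a smooth convex body $\cB_i\subset\R^{d_i}$, $d_i\ge2$, for which $\frac12$ is admissible. Let $d=d_1+d_2$ and $1\le p\le2\min(d_1,d_2)$. Then the body}
\[ \{(u,v)\in\R^{d_1}\times\R^{d_2}:\ g_1(u)^p+g_2(v)^p\le1\} \]
\emph{satisfies $P(x)\ll x^{d-2+\ep}$ for every $\ep>0$.}

\head{Remarks.} The exponent in Theorem 1 cannot be lowered. For $\gamma\ge1$ this is shown by the ball. If $\cB$ is of finite type, then $\gamma_0$ is admissible (Lemma 1), and if $\gamma_0<1$, a suitable rotation of $\cB$ has $C>0$ in Theorem 2. In $\R^3$, the condition $\gamma_0<1$ just says that the curvature vanishes somewhere. For (1.1) with even $\ell\ge4$ and integral $m\ge2$, the series in Theorem 2 is the leading periodic function of [15]. In section 5 we isolate the whole contribution of the points of curvature zero. What remains for these bodies is $O(x^{1+\ep})$ on average.

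The exponent $\frac12$ is admissible as soon as one principal curvature is nonzero at each boundary point. Theorem 3 thus gives the error $O(x^{2+\ep})$ for $F_1(u_1,u_2)+F_2(u_3,u_4)\le x^4$, where $F_1,F_2$ are any real definite quartic forms with positively curved level curves. For two circular discs and even $p\ge6$ the bound is false, by Theorem 2. We make no pointwise claim for general bodies: the pointwise analogue of Theorem 1 contains the circle problem.

As in [16] and [12], the mean square leads to pairs of lattice vectors with $h(k)$ close to $h(k')$. Those papers use the polar body, which is singular in our situation. Instead, we weight the pairs by the areas of their caps. A convexity inequality (Lemma 1) allows us to take all caps of depth about $|k|^{-2}$. At that depth, the weighted number of primitive pairs is almost bounded for \emph{every} smooth convex body (Proposition 1). This estimate is related to the spacing lemma of Robert \& Sargos [20], and to the work of Huang [11] and Srivastava \& Technau [22] on rational points near hypersurfaces. Our proof adapts the integral inequalities of Eskin, Margulis \& Mozes [6]. For their use in lattice point problems for quadratic forms, see [4].

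\sect{2. Auxiliary results.} We write $n=d-1$ and $e(t)=e^{2\pi it}$. The number $\ep>0$ is arbitrarily small and may change from line to line. Until the proof of Theorem 3, $\cB$ is smooth, and $\bn(u)$ is its outer unit normal. All estimates are uniform in the unit vector $\theta$. Since $\cB$ is convex and a ball of fixed radius rolls freely inside it,
\[ |\bn(u)-\theta|^2\ll h(\theta)-\theta\cdot u\ll|\bn(u)-\theta|\qquad(u\in\partial\cB). \tag{2.1} \]
Choose $u_\theta\in\partial\cB$ with normal $\theta$. For $y\in\theta^\perp$ put
\[ f(y):=\inf\{t:\ u_\theta+y-t\theta\in\cB\},\qquad S(s):=\{y:\ f(y)\le s\}. \]
Then $f$ is convex, $f(0)=0$, $\nabla f(0)=0$, and $A(\theta,s)=|S(s)|$. Hence
\[ A(\theta,s)\le A(\theta,\lambda s)\le\lambda^nA(\theta,s)\qquad(\lambda\ge1). \tag{2.2} \]
By (2.1), there is a constant $s_0\in(0,1)$ such that all derivatives of $f$ are $O(1)$ on $S(s_0)$, and such that for $s\le s_0$ the section of $\cB$ at depth $s$ is a translate of $S(s)$.

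For $\cB$ of finite type, Schulz [21] proved the following. There are orthonormal coordinates in $\theta^\perp$ and even integers $2\le a_1\le\dots\le a_n$ such that $s^{-1}f(s^{1/a_1}y_1,\dots,s^{1/a_n}y_n)$ converges locally uniformly, as $s\to0$, to a polynomial which is positive for $y\ne0$. Thus $f(y)\asymp\sum y_i^{a_i}$ near $0$ (for fixed $\theta$), and $\gamma(\theta)=\sum1/a_i$. By compactness the $a_i$ are bounded, so the minimum $\gamma_0$ exists.

\head{Lemma 1.} \emph{For every smooth convex body and every $j\ge0$,}
\begin{align}
\partial_s^jA(\theta,s)&\ll s^{-j-\ep}A(\theta,s)&&(0<s\le s_0),\tag{2.3}\\
A(\theta,s)^\vartheta&\ll s^{-\ep}A(\theta,s^\vartheta)&&(0<s\le1,\ 0\le\vartheta\le1).\tag{2.4}
\end{align}
\emph{If $\cB$ is of finite type, both estimates hold with $\ep=0$, and $\gamma_0$ is admissible.}

\head{Proof.} We may assume $s\le s_0$. For a unit vector $\omega\in\theta^\perp$, let $\phi(t)=f(t\omega)$, and define $r=r(\omega,s)>0$ by $\phi(r)=s$. On $[0,1]$, the function $t\mapsto\phi(rt)$ is at most $s$, and its $M$-th derivative is $O(r^M)$. The interpolation inequality for derivatives, with $M$ large, gives
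\[ r^j\phi^{(j)}(t)\ll s+s^{1-j/M}r^j\ll s^{1-\ep}\qquad(0\le t\le r). \tag{2.5} \]
Suppose that $\sum_{j\le a}|\phi^{(j)}(0)|\gg1$ for some $a$. The Taylor polynomial of degree $a$ of $\phi(rt)$ is $O(s+r^{a+1})$ on $[0,1]$, and so are its coefficients. Hence
\[ r\ll s^{1/a} \tag{2.6} \]
for small $r$, and by monotonicity for all $r$. For bodies of finite type this holds with a fixed $a$. Taking $M\ge a$, we then get (2.5), and all that follows, with $\ep=0$.

By convexity $r\phi'(r)\ge s$. So (2.5) implies $s^j\partial_s^jr\ll s^{-\ep}r$ for the inverse function. Since $A(\theta,s)=\frac1n\int r(\omega,s)^n\,d\omega$, this proves (2.3).

Combining (2.5) with $\phi^{(j)}(0)\ll1$, we get $\phi^{(j)}(0)\ll s^{\vartheta-\ep}r^{-j\vartheta}$. Taylor's formula of order $M\ge1/\ep$ (resp., $M\ge a$) now shows that, with a small constant $c>0$,
\[ f(t\omega)\le s^\vartheta\qquad\text{for }|t|\le c\,s^\ep r(\omega,s)^\vartheta. \tag{2.7} \]
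The case $\vartheta=1$ says that $cs^\ep S(s)\subset S(s)\cap(-S(s))$. By John's theorem, $S(s)$ therefore contains an ellipsoid centered at $0$, with semi-axes $r_1\le\dots\le r_n$ in orthogonal directions $\omega_i$, such that $r_1\cdots r_n\gg s^{n\ep}A(\theta,s)$. By (2.7), $S(s^\vartheta)$ contains the convex hull of the points $\pm cs^\ep r_i^\vartheta\omega_i$. This proves (2.4).

The last assertion is essentially in [13], and follows quickly here. Fix $\theta_0$, and let $V_i$ be spanned by its first $i$ Schulz axes. In every direction of $V_i$, $f$ vanishes to order at most $a_i$. As $\cB$ is strictly convex, $u_\theta$ is continuous in $\theta$. So for $\theta$ near $\theta_0$, (2.6) holds uniformly with $a=a_i$ on a slightly rotated copy of $V_i$ in $\theta^\perp$. That subspace meets the span of $\omega_i,\dots,\omega_n$ nontrivially, whence $r_i\ll s^{1/a_i}$. Thus $A(\theta,s)\ll s^{\gamma(\theta_0)}$ near $\theta_0$, and compactness completes the proof.

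\head{Lemma 2.} \emph{Let $\widehat\chi(\xi)=\int_\cB e(\xi\cdot u)\,du$. For $\lambda\ge1$ and any $M$,}
\[ \widehat\chi(\lambda\theta)=I(\lambda\theta)+\overline{I(-\lambda\theta)}+O(\lambda^{-M}),\qquad I(\lambda\theta)=e(\lambda h(\theta))\,a(\theta,\lambda), \]
\emph{where $\partial_\lambda^ja(\theta,\lambda)\ll\lambda^{-1-j+\ep}A(\theta,1/\lambda)$ for all $j\ge0$. If $\cB$ is of finite type, one may take $\ep=0$, and for fixed $\theta$,}
\[ \lim_{\lambda\to\infty}\lambda^{1+\gamma_0}a(\theta,\lambda)=\frac{\Gamma(1+\gamma_0)}{(2\pi i)^{1+\gamma_0}}\ \lim_{s\to0}\frac{A(\theta,s)}{s^{\gamma_0}}. \tag{2.8} \]

\head{Proof.} For finite type this goes back to Bruna, Nagel \& Wainger [3] and Schulz [21]. In general, integrate over the sections orthogonal to $\theta$, and put
\[ a(\theta,\lambda)=\int_0^\infty A(\theta,s)\,w(s)\,e(-\lambda s)\,ds, \]
where $w$ is smooth, equals $1$ near $0$, and vanishes for $s\ge s_0$. Away from the two supporting hyperplanes, the sections are uniformly transversal to $\partial\cB$, by (2.1). Their area is then uniformly smooth, and they contribute $O(\lambda^{-M})$.

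In the integral for $\partial_\lambda^ja$, use a smooth dyadic partition. The part $s\ll1/\lambda$ is estimated trivially. By repeated integration by parts, (2.3) and (2.2), the part $s\asymp2^\nu/\lambda$ is $\ll2^{-\nu}\lambda^{-1-j+\ep}A(\theta,1/\lambda)$. This gives the bound.

For (2.8), write $A(\theta,s)=cs^{\gamma_0}+E(s)$, where $E(s)=o(s^{\gamma_0})$ and $E^{(j)}(s)\ll s^{\gamma_0-j}$. The first term gives the stated limit, by the classical Gamma integral. For fixed $T\ge1$, the contribution of $E$ is $o(\lambda^{-1-\gamma_0})$ from $s\ll T/\lambda$, and $O(T^{-1}\lambda^{-1-\gamma_0})$ from the other dyadic parts. Now let $T\to\infty$.

\medskip
For a lattice $\Gamma\subset\R^{2d}$, let $\alpha_r(\Gamma)$ be the maximum of $1/\det\Lambda$ over its sublattices $\Lambda$ of rank $r$. Put $\alpha_0=1$ and $\alpha=\max_r\alpha_r$.

\head{Lemma 3.} \emph{{\rm(A)} For $0<T\ll1$, the number of primitive $z\in\Gamma$ with $|z|\le T$ is $\ll1+T^2\alpha(\Gamma)$.}

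\emph{{\rm(B)} For primitive sublattices, $\det(\Lambda\cap\Lambda')\det(\Lambda+\Lambda')\le\det\Lambda\,\det\Lambda'$.}

\head{Proof.} Part (B) is standard; cf.\ [6, section 5]. Let $\lambda_i$ be the successive minima of $\Gamma$. If $\lambda_2>T$, there are at most two vectors in (A). Otherwise, the number of all $z\in\Gamma$ with $|z|\le T$ is
\[ \asymp\prod_i\max(1,T/\lambda_i)\ll T^2\prod_i\max(1,1/\lambda_i)\asymp T^2\alpha(\Gamma), \]
by Minkowski's second theorem.

\sect{3. The spacing estimate.} We begin by averaging $\alpha$ along a curve of lattices.

\head{Lemma 4.} \emph{Let $0<\sigma\le1$, let $\cI$ be an interval of length at most $1$, and let $\bp,\bq:\cI\to\R^{2d}$ satisfy $|\bp|\asymp|\bq|\asymp1$ and}
\[ |\bp(t)-\bp(t')|\ll\sigma|t-t'|,\qquad|\bq(t)-\bq(t')|\ll|t-t'|,\qquad-\bp(t)\cdot\bq(t')\asymp\sigma(t-t')^2. \tag{3.1} \]
\emph{For $L\ge1$, let $G_{L,t}$ be the linear map which multiplies $\bp(t)$ by $\sigma/L$, multiplies $\bq(t)$ by $L$, and fixes all vectors orthogonal to both. Then}
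\[ \int_\cI\alpha(G_{L,t}\Z^{2d})\,dt\ll\frac{L^\ep}\sigma, \]
\emph{with a constant depending only on $d$, $\ep$, and the constants in the hypotheses.}

\head{Proof.} Note that $\bp(t)\perp\bq(t)$, so $G_{L,t}$ is symmetric, and
\[ |G_{L,t}z|\asymp\frac\sigma L|z|+\dist(z,\R\bp(t))+L|\bq(t)\cdot z|,\qquad\alpha(G_{L,t}\Z^{2d})\le\frac L\sigma. \tag{3.2} \]
The second estimate settles the case $L\le1/|\cI|$. Let $R\ge3$ be an integer. We study the passage from $L$ to $RL$, with constants independent of $R$.

\emph{Step 1.} Let $\cJ\subset\cI$ be an interval of length $1/L$. Fix $t_0\in\cJ$, and put $G=G_{L,t_0}$, $\Gamma=G\Z^{2d}$. If $|Gz|\le1$, then $z=\lambda\bp(t_0)+v$ with $\lambda\ll L/\sigma$, $|v|\ll1$ and $\bq(t_0)\cdot v\ll1/L$. By (3.1), it follows that $\dist(z,\R\bp(t))\ll1$ and $\bq(t)\cdot z\ll1/L$ for $t\in\cJ$. By symmetry in $t,t_0$,
\[ |G_{L,t}z|\asymp|Gz|\qquad(t\in\cJ). \tag{3.3} \]
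Hence the orthogonal vectors $\tilde\bp(t)=(L/\sigma)G\bp(t)$ and $\tilde\bq(t)=LG^{-1}\bq(t)$ have length $\asymp1$. For $t,t'\in\cJ$,
\[ (\bp(t)-\bp(t'))\cdot\bq(t_0)=(\bp(t)-\bp(t'))\cdot(\bq(t_0)-\bq(t))-\bp(t')\cdot\bq(t)\ll\sigma|t-t'|/L, \]
and the same bound holds for $(\bq(t)-\bq(t'))\cdot\bp(t_0)$. Together with (3.1), this gives
\[ \begin{gathered}
|\tilde\bp(t)-\tilde\bp(t')|+|\tilde\bq(t)-\tilde\bq(t')|\ll L|t-t'|,\\
(\tilde\bp(t)-\tilde\bp(t'))\cdot(\tilde\bq(t)-\tilde\bq(t'))\asymp L^2(t-t')^2.
\end{gathered}\tag{3.4} \]
Let $D_t$ multiply $\tilde\bp(t)$ by $1/R$, multiply $\tilde\bq(t)$ by $R$, and fix their orthogonal complement. By (3.3) and (3.2),
\[ |D_tGz|\asymp\frac{|Gz|}R+\min_\lambda|G(z-\lambda\bp(t))|+RL|\bq(t)\cdot z|\asymp|G_{RL,t}z|. \tag{3.5} \]

\emph{Step 2.} Let $\Lambda\subset\Gamma$ be a sublattice with linear span $W$, and put
\[ \rho(t)=\max\big(\dist(\tilde\bp(t),W),\ \dist(\tilde\bq(t),W^\perp)\big). \]
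Take an orthonormal basis whose first and last vectors are parallel to $\tilde\bp(t)$ and $\tilde\bq(t)$. Let $w_J$ be the Pl\"ucker coordinates of $W$, normalized by $\sum w_J^2=1$. The squares of the two distances are $\asymp\sum_{1\notin J}w_J^2$ and $\asymp\sum_{2d\in J}w_J^2$. The map $D_t$ multiplies the coordinates in these sums by at least $1$, and all coordinates by factors in $[1/R,R]$. Thus $\det(D_t\Lambda)\gg\max(\rho(t),1/R)\det\Lambda$.

If $\rho(t),\rho(t')\le\tau$, split the scalar product in (3.4) along $W\oplus W^\perp$. This gives $L^2(t-t')^2\ll\tau L|t-t'|$. So $\{t\in\cJ:\rho(t)\le\tau\}$ has measure $O(\tau/L)$, and
\[ L\int_\cJ\frac{dt}{\det(D_t\Lambda)}\ll\frac{\log R}{\det\Lambda}. \tag{3.6} \]

\emph{Step 3.} Put $c_r=R^{-2r(2d-r)}$ and $\beta=\max_rc_r\alpha_r$. The map $D_t$ preserves $\alpha_0$ and $\alpha_{2d}$. For $0<r<2d$, let $\Lambda$ attain $\alpha_r(\Gamma)$. If every other primitive sublattice of rank $r$ has determinant $>R^2\det\Lambda$, then $\alpha_r(D_t\Gamma)=1/\det(D_t\Lambda)$ for all $t$, and (3.6) applies. Otherwise Lemma 3(B) gives $\alpha_r(\Gamma)^2\le R^2\alpha_{r-j}(\Gamma)\alpha_{r+j}(\Gamma)$ for some $j\ge1$. As $c_r=R^{-2j^2}\sqrt{c_{r-j}c_{r+j}}$, we then have
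\[ c_r\alpha_r(D_t\Gamma)\le Rc_r\alpha_r(\Gamma)\le R^{2-2j^2}\beta(\Gamma)\le\beta(\Gamma). \]
Summing over $r$ and using (3.5), we obtain, with $C$ independent of $R$,
\[ L\int_\cJ\beta(G_{RL,t}\Z^{2d})\,dt\le C\log R\cdot\beta(G_{L,t_0}\Z^{2d}). \]
Take $L=L_j:=R^j/|\cI|$, average over $t_0\in\cJ$, and sum over a partition of $\cI$ into $R^j$ intervals $\cJ$. By induction, starting from (3.2),
\[ \int_\cI\beta(G_{L_j,t}\Z^{2d})\,dt\le(C\log R)^j/\sigma. \]
For $L_j\le L<L_{j+1}$ we have $\alpha(G_{L,t}\Z^{2d})\le R^{1+2d^2}\beta(G_{L_j,t}\Z^{2d})$. The lemma follows on choosing $R$ with $C\log R\le R^\ep$.

\medskip
We write $k\sim H$ for $k\in\Z^d$, $H\le|k|<2H$.

\head{Proposition 1.} \emph{For every smooth convex body and $H\ge\frac12$,}
\[ \sum A(k,H^{-2})\,A(k',H^{-2})\ll H^\ep, \]
\emph{where the sum runs over all primitive vectors $(k,k')\in\Z^{2d}$ with $k,k'\sim H$ and $|h(k)-h(k')|\le1/H$.}

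\head{Proof.} Fix $\eta>0$ and an integer $M\ge2/\eta$. We may assume that $H$ is large. Put $s=H^{-2}$, and let $\mu(u)$ be $s$ plus the sum of the principal curvatures at $u$.

We first attach to each $k\sim H$ a large part of its cap. Take $\theta=k/|k|$ in section 2, and let $S'=H^{-\eta}S(s)$. On $S'$, the Laplacian $\Delta f$ differs by $O(s)$ from its Taylor polynomial $Q$ of degree $M$. The Remez inequality for convex sets [2] states that
\[ \sup_{S'}|Q|\le(4n|S'|/|E|)^M\sup_E|Q| \]
for measurable $E\subset S'$. Hence $\sup_{S'}\Delta f\ll\Delta f(y)+s$ on at least half of $S'$. Since $D^2f\ge0$, Cauchy's inequality gives, for $y\in S'$,
\[ |\nabla f(y)|^2=\Big|\int_0^1D^2f(ty)\,y\,dt\Big|^2\le(y\cdot\nabla f(y))\sup_{S'}\Delta f\le f(2y)\sup_{S'}\Delta f\le s\sup_{S'}\Delta f. \]
Put $\nu(u)=\bn(u)/h(\bn(u))$, so that $\nu(u)\cdot u=1$. As $\theta\mapsto\theta/h(\theta)$ is Lipschitz, we have found a set $C_k\subset\partial\cB$ of area $\gg H^{-n\eta}A(k,s)$ on which
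\[ |k-h(k)\nu(u)|\ll\mu(u)^{1/2},\qquad|h(k)-k\cdot u|\ll1/H. \tag{3.7} \]
Let $Z(u,u')$ count the pairs $(k,k')$ in our sum with $u\in C_k$, $u'\in C_{k'}$. By symmetry, the sum is
\[ \ll H^{2n\eta}\iint_{\mu(u')\le\mu(u)}Z(u,u')\,du\,du', \tag{3.8} \]
the integration being with respect to surface measure.

Fix $u'$. Cover $\partial\cB$ by $O(H^{n\eta})$ graphs of convex functions $f$ with bounded derivatives, over cubes of side $H^{-\eta}$. On each cube there are polynomials $Q_i$ of degree at most $M$ with $Q_i\asymp\partial_i^2f+s$, so $\max_iQ_i\asymp\mu$. Split the cube into $O(\log H)$ pieces, according to which $Q_i$ is largest and to its dyadic size. On such a piece $\mu\asymp Q_i\asymp\sigma$, where $s\le\sigma\le1$. Every line parallel to the $i$-th axis meets the piece in $O(1)$ intervals $\cI$. Let $u(t)$, $t\in\cI$, be the corresponding curve on $\partial\cB$, and put
\[ \bp(t)=(\nu(u(t)),\nu(u')),\qquad\bq(t)=(u(t),-u'),\qquad L=H\sigma^{1/2}. \]
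Suppose that $\mu(u')\le\mu(u(t))$ and that $z=(k,k')$ is counted by $Z(u(t),u')$. By (3.7),
\[ |z|\ll H,\qquad\dist(z,\R\bp(t))\ll\sigma^{1/2},\qquad|\bq(t)\cdot z|\ll1/H. \]
Thus $|G_{L,t}z|\ll\sigma^{1/2}$, and Lemma 3(A) yields
\[ Z(u(t),u')\ll1+\sigma\,\alpha(G_{L,t}\Z^{2d}). \tag{3.9} \]
If $\sigma\le Cs$, this is $O(1)$ by (3.2). If $\sigma>Cs$ and the constant $C$ is large, then $\partial_i^2f\asymp\sigma$ and $\|D^2f\|\ll\sigma$ on $\cI$. Since $-\bp(t)\cdot\bq(t')=\nu(u(t))\cdot(u(t)-u(t'))$, Taylor's formula verifies (3.1). By Lemma 4, the integral over $\cI$ of the right side of (3.9) is $O(H^\ep)$. Integrating over the lines and summing over pieces and cubes, we see that (3.8) is $O(H^{3n\eta+\ep})$. This proves the Proposition.

\sect{4. Estimation in mean square.} Write $\|F\|^2=X^{-1}\int_{X/4}^{4X}|F(x)|^2dx$. Let $\cK$ be the set of nonzero lattice points on some union of lines through the origin.

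\head{Proposition 2.} \emph{Let $0<\gamma\le1$, and suppose that, for every $\ep>0$,}
\[ A(k,s)\ll s^{-\ep}(s|k|^2)^\gamma A(k,|k|^{-2})\qquad(k\in\cK,\ 0<s\le|k|^{-2}). \tag{4.1} \]
\emph{For $1\le H\le X/4$ and $|c_k|\le1$, the sum $B_H(x)=\sum_{k\in\cK,\,k\sim H}c_k\,x^dI(xk)$ satisfies}
\[ \|B_H\|+H^{-1}\|B_H'\|\ll X^{n-\gamma+\ep}\,H^{-\min(1-\gamma,\,1/2+\gamma)}. \tag{4.2} \]
\emph{If $\cB$ is of finite type and $(4.1)$ holds with $\ep=0$, then $X^\ep$ may be replaced by $H^\ep$.}

\head{Proof.} Put $s=1/(XH)$. By Lemma 2 and (2.2), $x^dI(xk)$ is the product of $e(xh(k))$ and a function whose $j$-th derivative is $\ll X^{n-j+\ep}H^{-1}A(k,s)$ for $x\asymp X$. Insert a smooth majorant for the range of integration, square out, and integrate by parts twice. The square of the left side of (4.2) is then
\[ \ll\frac{X^{2n+\ep}}{H^2}\sum_{k,k'}\frac{A(k,s)A(k',s)}{(1+X|h(k)-h(k')|)^2}\ll\frac{X^{2n+\ep}}{H^2}\sum_{|h(k)-h(k')|\le1/X}A(k,s)A(k',s). \]
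In the last step we grouped the values $h(k)$ into intervals of length $1/X$ and used Cauchy's inequality.

Write $(k,k')=j(l,l')$ with $(l,l')$ primitive and $1\le j<2H$. Then $l,l'\in\cK$, $l,l'\sim H/j$, and $|h(l)-h(l')|\le j/H$. By (4.1),
\[ A(k,s)=A(l,s)\ll X^\ep\Big(\frac H{Xj^2}\Big)^\gamma A\big(l,(H/j)^{-2}\big). \]
Proposition 1, with $H/j$ in place of $H$, bounds the last sum by
\[ X^\ep H^\ep(H/X)^{2\gamma}\sum_{j<2H}j^{-4\gamma}\ll X^\ep(H/X)^{2\gamma}H^{\max(0,1-4\gamma)+\ep}. \]
This gives (4.2). The factors $X^\ep$ came only from Lemma 2 and (4.1), which proves the last assertion.

\head{Proof of Theorem 1.} We may assume $\gamma\le1$. Writing $|k|^{-2}=s^\vartheta$, we infer from (2.4) that
\[ A(k,s)=A(k,s)^{1-\vartheta}A(k,s)^\vartheta\ll s^{\gamma(1-\vartheta)-\ep}A(k,|k|^{-2}). \]
So (4.1) holds for all $k\ne0$.

Fix an even function $\varphi\in C^\infty(\R^d)$, $\varphi\ge0$, of integral $1$ and with support in $\cB\cap(-\cB)$. Fix $0<\eta<1$ and put $\delta=X^{\eta-1}$. Let
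\[ N_\delta(x)=\int\#\big((x\cB+\delta v)\cap\Z^d\big)\varphi(v)\,dv,\qquad P_\delta(x)=N_\delta(x)-\vol(\cB)x^d. \]
By convexity, $N_\delta(x-\delta)\le N(x)\le N_\delta(x+\delta)$, and the same holds with $N$ and $N_\delta$ interchanged. For $x\asymp X$, it follows that
\[ P_\delta(x-\delta)-O(X^{d-2+\eta})\le P(x)\le P_\delta(x+\delta)+O(X^{d-2+\eta}). \tag{4.3} \]
By Poisson's formula,
\[ P_\delta(x)=\sum_{k\ne0}\widehat\varphi(\delta k)\,x^d\,\widehat\chi(xk). \tag{4.4} \]
The terms with $|k|>X/4$ are negligible, as $\widehat\varphi$ decays rapidly. By Lemma 2, the part of (4.4) with $k\in\cK$ therefore equals
\[ 2\operatorname{Re}\sum_HB_H(x)+O(1), \tag{4.5} \]
where $c_k=\widehat\varphi(\delta k)$ and $H=1,2,4,\dots$ runs up to $X/4$. For $\cK=\Z^d\setminus\{0\}$, Proposition 2 gives $\|P_\delta\|\ll X^{n-\gamma+\ep}$. Now use (4.3) with small $\eta$, and sum over dyadic ranges of $x$.

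\head{Proof of Theorem 2.} By Lemma 1, (4.1) now holds for all $k$ with $\gamma=\gamma_0$ and $\ep=0$. Choose $\eta<1-\gamma_0$. Since $\gamma_0<1$, the last assertion of Proposition 2 shows that the terms of (4.5) with $|k|>K$ have a sum of norm $O(X^{n-\gamma_0}K^{-c})$, for some $c>0$. For each fixed $k$, (2.8) gives
\[ 2\operatorname{Re}\big(\widehat\varphi(\delta k)x^dI(xk)\big)=x^{n-\gamma_0}\Big(b(k)\sin\Big(2\pi h(k)x-\frac{\pi\gamma_0}2\Big)+o(1)\Big), \]
uniformly for $x\asymp X$. The right side keeps this form if $x$ is shifted by $\pm\delta$ on the left. So (4.3) proves the first assertion.

The mean squares of the trigonometric polynomials in Theorem 2 are therefore bounded in $K$. As $b(k)\ge0$, they increase to $C$. Hence $C<\infty$, and the remaining assertions follow.

\sect{5. Isolating the points of curvature zero.} Let $d\ge3$, let $\kappa$ be the Gaussian curvature, and fix a constant $C_0\ge1$. Given $k\ne0$, let $k_0$ be either of the two primitive vectors on the line $\R k$. We call $k$ \emph{regular} if, for both choices,
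\[ 0<\kappa(u)\le C_0\,\kappa(u') \]
whenever $u,u'\in\partial\cB$ have outer normal vectors in the ball $|\xi-k_0|\le\frac12$. Otherwise $k$ is \emph{singular}. We keep $\varphi$, $\eta$, $\delta$ from section 4.

\head{Theorem 4.} \emph{For every smooth convex body, the function}
\[ E(x):=P(x)-\sum_{k\ \rm singular}\widehat\varphi(\delta k)\,x^d\,\widehat\chi(xk) \]
\emph{satisfies $X^{-1}\int_X^{2X}|E(x)|\,dx\ll X^{d-2+\eta+\ep}$. If $\frac14$ is admissible, its root mean square over $[X,2X]$ obeys the same bound.}

\head{Proof.} Let $k$ be regular, $\theta=k/|k|$, and $s\le c|k|^{-2}$ with $c$ small. By (2.1), $\det D^2f\asymp\kappa_0:=\kappa(u_\theta)$ on $S(s)$. After a volume-preserving affine map, $S(s)$ lies between the balls $|y|\le r$ and $|y|\le nr$. The comparison principle for the Monge--Amp\`ere operator gives
\[ f\le s+c_1\kappa_0^{1/n}(|y|^2-r^2)\quad\text{for }|y|\le r,\qquad f\ge s+c_2\kappa_0^{1/n}(|y|^2-n^2r^2)\quad\text{on }S(s), \]
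with constants $c_1,c_2>0$. Since $\min f=0$, we get $s\asymp\kappa_0^{1/n}r^2$, that is, $A(k,s)\asymp s^{n/2}\kappa_0^{-1/2}$. By (2.2) this persists for $s\le|k|^{-2}$. As $n\ge2$, the regular vectors satisfy (4.1) with $\gamma=1$. By Proposition 2, their part of (4.4) has norm $O(X^{d-2+\ep})$.

It remains to estimate $P-P_\delta=N-N_\delta$. By monotonicity,
\[ \int_X^{2X}|N-N_\delta|\,dx\le\int_X^{2X}\big(N(x+\delta)-N(x-\delta)\big)dx\ll\delta X^d. \tag{5.1} \]
Also $|N(x)-N_\delta(x)|\le P_\delta(x+\delta)-P_\delta(x-\delta)+O(\delta X^n)$. If $\frac14$ is admissible, (4.2) gives $\|B_H'\|\ll X^{n+\ep}$ for $\cK=\Z^d\setminus\{0\}$. So this difference has root mean square $O(\delta X^{n+\ep})$, and the theorem follows.

\head{Corollary.} \emph{Let $\cB$ be the body $(1.1)$, with $\ell\ge4$ even and $m\ge1$ an integer. Let $\mathcal L(x)$ be the total length of the intersections of $x\cB$ with the lattice lines parallel to a coordinate axis. Let $\mathcal S(x)$ be the total area of its intersections with the planes $u_i=j$, $j\in\Z$, $i=1,2,3$. Then}
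\[ N(x)=\vol(\cB)x^3+\mathcal L(x)-\mathcal S(x)+\mathcal R(x),\qquad\frac1X\int_0^X|\mathcal R(x)|\,dx\ll X^{1+\ep}. \]

\head{Proof.} Put $G=u_2^\ell+u_3^\ell$. On $\partial\cB$, the curvature is comparable to the Hessian determinant of $u_1^{m\ell}+G^m$, so $\kappa\asymp u_1^{m\ell-2}G^{2m-2}(u_2u_3)^{\ell-2}$. The normal is proportional to the vector $(u_1^{m\ell-1},G^{m-1}u_2^{\ell-1},G^{m-1}u_3^{\ell-1})$, which has length $\asymp1$. If each coordinate of the normal changes by a bounded factor, then so do $u_1$, $G$, $u_2$, $u_3$, and hence $\kappa$. For suitable $C_0$, the regular vectors are thus exactly those with $k_1k_2k_3\ne0$.

Smooth $\mathcal L$ and $\mathcal S$ in the same way as $N$. The estimate (5.1) holds for them too. By Poisson's formula and inclusion--exclusion, the smoothed $\mathcal R$ is the part of (4.4) with $k_1k_2k_3\ne0$. That part was bounded above, and $\eta$ is arbitrary.

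\sect{6. The pointwise estimate.} Theorem 3 rests on two bounds for each of the bodies $\cB_i$. They will be combined by Cauchy's inequality, much as the fourth moment of the zeta-function is used in the Piltz divisor problem. For bodies of rotation, compare Chamizo [5].

\head{Lemma 5.} \emph{Let $\cB$ be smooth, let $\frac12$ be admissible, and let $X\gg1$.}

\emph{{\rm(A)} For $0<v\le X$,}
\[ \int_X^{2X}|P(x+v)-P(x)|^2dx\ll vX^{2n+\ep}. \]
\emph{{\rm(B)} Let $w\ge0$ be smooth and supported in an interval of length $v$ on which $x\asymp X$, with $w^{(j)}\ll v^{-j}$ for all $j\ge0$. Then, for any $M>0$,}
\[ \int P(x)w(x)\,dx\ll vX^{n-1+\ep}+X^{n-1/2+\ep}\min(v^{1/2},v^{-M}). \]

\head{Proof.} Both parts are trivial for bounded $X$.

(A) Let $v\ge\delta$. By (4.2) with $\gamma=\frac12$, a shift by $O(v)$ changes $B_H$, in root mean square, by
\[ \ll\min(1,vH)\,H^{-1/2}X^{n-1/2+\ep}\ll v^{1/2}X^{n-1/2+\ep}. \]
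The error in (4.3) is $\ll v^{1/2}X^{n-1/2+\eta}$, so the claim follows from (4.3) and (4.5). For $v\le2\delta$, the claim is equivalent to the same bound with $N$ in place of $P$. If $v<\delta$, put $J=\lceil\delta/v\rceil$. Since $N$ is nondecreasing,
\[ \sum_{0\le j<J}\big(N(x+jv+v)-N(x+jv)\big)^2\le\big(N(x+Jv)-N(x)\big)^2. \]
Integrate over $[X-2\delta,2X]$, apply the case already proved, and divide by $J$.

(B) By (2.1), a boundary point lies in the cap of depth $H^{-2}$ belonging to $k\sim H$ only if $k$ is within $O(1)$ of the line spanned by its normal. Hence $\sum_{k\sim H}A(k,H^{-2})\ll H$. By (4.1),
\[ \sum_{k\sim H}A\big(k,1/(XH)\big)\ll X^\ep H(H/X)^{1/2}. \]
As $h(k)\asymp H$, Lemma 2 and integration by parts give
\[ \int B_H(x\pm\delta)w(x)\,dx\ll v(1+vH)^{-M-1}H^{1/2}X^{n-1/2+\ep}. \]
Sum over $H$ and use (4.3), which applies because $w\ge0$.

\head{Proof of Theorem 3.} Let $N_i$, $P_i$ belong to $\cB_i$. For $T\ge0$ write
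\[ N_i(T^{1/p})=V_i(T)+Q_i(T),\qquad V_i(T)=\vol(\cB_i)T^{d_i/p},\qquad Q_i(T)=P_i(T^{1/p}), \]
and extend these functions by $0$ to $T<0$. The number of lattice points with $g_1^p+g_2^p\le T$ is the Stieltjes convolution $(V_1+Q_1)*d(V_2+Q_2)$, and $V_1*dV_2$ is the volume term.

Let $U=x^{p-2}$ and $\psi_U(T)=U^{-1}\psi(T/U)$, where $\psi\ge0$ is smooth, of integral $1$, and supported in $[-1,1]$. The counting function is nondecreasing, and shifting $T=x^p$ by $O(U)$ changes the volume by $O(x^{d-2})$. It thus suffices to show that
\[ Q_1*dV_2,\qquad Q_2*dV_1,\qquad Q_1*Q_2*\psi_U' \]
are $O(x^{d-2+\ep})$ at all arguments $T\asymp x^p$.

\emph{The first two terms.} By symmetry we treat only the first, and we may take $T=x^p$. With $a=d_2/p\ge\frac12$, it is a constant multiple of
\[ \int_0^x(x^p-t^p)^{a-1}t^{p-1}P_1(t)\,dt. \]
Use smooth dyadic partitions towards both endpoints. The ranges $t\ll1$ and $x-t\ll x^{-2}$ contribute $O(x^{d-2})$, because $P_1(t)\ll1+t^{d_1-1}$. On a piece with $t\asymp Y$ and $x-t\asymp x$, the weight is $O(x^{d_2-1})$. Lemma 5(B) bounds such a piece by $x^{d_2-1}Y^{d_1-1+\ep}\ll x^{d-2+\ep}$. On a piece with $t\asymp x$ and $x-t\asymp v$, the weight is $\asymp x^{d_2-a}v^{a-1}$, and Lemma 5(B) gives
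\[ x^{d_2-a+\ep}\big(v^ax^{d_1-2}+x^{d_1-3/2}\min(v^{a-1/2},v^{-1})\big)\ll x^{d-2+\ep}. \]
There are $O(\log x)$ pieces in all.

\emph{The third term.} For compactly supported $F\in L^2(\R)$, put
\[ [F]^2:=\sup_{v>0}\ v^{-2}\iint_{|t-t'|\le v}|F(t)-F(t')|^2\,dt\,dt'. \]
This quantity is invariant under dilations of the variable, and a bi-Lipschitz substitution changes it by a bounded factor. By Plancherel's theorem,
\[ \int_{|\tau|\ge1/v}|\widehat F(\tau)|^2d\tau\ll v[F]^2. \tag{6.1} \]
If $F$ is supported in an interval of length $O(v)$, then (6.1) holds even for the integral over all $\tau$.

Let $\sum_Yw_Y=1$, $Y=1,2,4,\dots$, be a smooth dyadic partition of $[0,\infty)$, with $w_1$ supported in $[0,2]$ and $w_Y$ in $[Y/2,2Y]$ for $Y\ge2$. Then $[w_YP_i]\ll Y^{d_i-1+\ep}$ for $Y\ge2$. Indeed, Theorem 1 gives $\int_{t\asymp Y}P_i^2\,dt\ll Y^{2d_i-2+\ep}$. This handles $v\ge Y/4$, as well as the variation of $w_Y$ for smaller $v$. The variation of $P_i$ is covered by Lemma 5(A). For $t\asymp Y$, the map $t\mapsto t^p$ is bi-Lipschitz up to a dilation. Hence the functions $F_{i,Y}(T)=(w_YP_i)(T^{1/p})$, whose sum is $Q_i$, satisfy
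\[ [F_{i,Y}]\ll Y^{d_i-1+\ep}. \]
For $Y=1$ this holds because $F_{i,1}$ has bounded variation.

Only pieces with $Y\ll x$ affect the convolution at $T\asymp x^p$. For any two of them,
\[ F_{1,Y}*F_{2,Y'}*\psi_U'\ll\int_\R\frac{|\tau|\,|\widehat F_{1,Y}(\tau)|\,|\widehat F_{2,Y'}(\tau)|}{1+U|\tau|}\,d\tau\ll[F_{1,Y}]\,[F_{2,Y'}]\log x. \]
Here we used Cauchy's inequality and (6.1), on $|\tau|\le x^{-p}$ and on each dyadic range beyond. The right side is $\ll x^{d_1-1+d_2-1+\ep}=x^{d-2+\ep}$. Summation over the $O((\log x)^2)$ pairs $Y,Y'$ proves Theorem 3.

\bigskip\bigskip
\begin{center}\textbf{References}\end{center}
{\small\parskip=3pt

[1] Brandolini L, Colzani L, Gariboldi B, Gigante G, Travaglini G (2018) Discrepancy for convex bodies with isolated flat points. arXiv:1807.07059

[2] Brudnyi YuA, Ganzburg MI (1973) On an extremal problem for polynomials in $n$ variables. Math.\ USSR Izv.\ \textbf{7}: 345--356

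[3] Bruna J, Nagel A, Wainger S (1988) Convex hypersurfaces and Fourier transforms. Ann.\ Math.\ \textbf{127}: 333--365

[4] Buterus P, G\"otze F, Hille T, Margulis G (2022) Distribution of values of quadratic forms at integral points. Invent.\ Math.\ \textbf{227}: 857--961

[5] Chamizo F (1998) Lattice points in bodies of revolution. Acta Arith.\ \textbf{85}: 265--277

[6] Eskin A, Margulis G, Mozes S (1998) Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture. Ann.\ Math.\ \textbf{147}: 93--141

[7] G\"otze F (2004) Lattice point problems and values of quadratic forms. Invent.\ Math.\ \textbf{157}: 195--226

[8] Greenblatt M (2024) Convexity, Fourier transforms, and lattice point discrepancy. arXiv:2402.16636

[9] Guo J (2012) On lattice points in large convex bodies. Acta Arith.\ \textbf{151}: 83--108

[10] Guo J, Jiang T (2017) Lattice points in model domains of finite type in $\R^d$, II. arXiv:1708.08036

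[11] Huang JJ (2020) The density of rational points near hypersurfaces. Duke Math.\ J.\ \textbf{169}: 2045--2077

[12] Iosevich A, Sawyer E, Seeger A (2002) Mean square discrepancy bounds for the number of lattice points in large convex bodies. J.\ Anal.\ Math.\ \textbf{87}: 209--230

[13] Iosevich A, Sawyer E, Seeger A (2002) Two problems associated with convex finite type domains. Publ.\ Mat.\ \textbf{46}: 153--177

[14] Kr\"atzel E (1988) Lattice points. Berlin: VEB Deutscher Verlag der Wissenschaften

[15] Kr\"atzel E, Nowak WG (2010) The lattice discrepancy of certain three-dimensional bodies. arXiv preprint, March 2010

[16] M\"uller W (1997) On the average order of the lattice rest of a convex body. Acta Arith.\ \textbf{80}: 89--100

[17] Nowak WG (1985) On the average order of the lattice rest of a convex planar domain. Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{98}: 1--4

[18] Nowak WG (2007) A mean-square bound for the lattice discrepancy of bodies of rotation with flat points on the boundary. Acta Arith.\ \textbf{127}: 285--299

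[19] Peter M (2002) Lattice points in convex bodies with planar points on the boundary. Monatsh.\ Math.\ \textbf{135}: 37--57

[20] Robert O, Sargos P (2006) Three-dimensional exponential sums with monomials. J.\ Reine Angew.\ Math.\ \textbf{591}: 1--20

[21] Schulz H (1991) Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms. Indiana Univ.\ Math.\ J.\ \textbf{40}: 1267--1275

[22] Srivastava R, Technau N (2023) Density of rational points near flat/rough hypersurfaces. arXiv:2305.01047

}
\end{document}
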